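\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nc}{{\rm NC}}
\newcommand{\Red}{{\rm Red}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\oO}{{\mathcal O}}

\begin{document}
\title[Factorization posets and dual braid monoids]
{Shellability of factorization posets and dual braid monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the natural edge labeling of a finite factorization poset in
an arbitrary group is an EL-labeling if and only if it is one on the
intervals of rank two and the Hurwitz action is transitive. This settles
conjectures of M\"uhle and of M\"uhle and Ripoll. We then extend, by a
case-free argument, the shellability of the noncrossing partition lattice of
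a finite Coxeter group to every interval of its dual braid monoid.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $G$ be a group, generated as a monoid by a set $T \subseteq G - \{1\}$
which is closed under conjugation. For $w \in G$ let $\Red(w)$ be the set of
shortest factorizations of $w$ into elements of $T$, and write $u \preceq w$
if $u$ is the product of an initial part of one of them. The interval
$[1,w]$ in this partial order is the \emph{factorization poset} of $w$ and
its set of atoms is denoted by $T(w)$. The \emph{natural edge labeling}
gives a covering relation $(u,v)$ the label $u^{-1}v \in T(w)$. A total
ordering of $T(w)$ is \emph{compatible} with $w$ if each interval of rank
two in $[1,w]$ has exactly one maximal chain with rising labels.

The basic example is a finite Coxeter group $W$, with $T$ its set of
reflections and $w = \gamma$ a Coxeter element. Then $[1,\gamma]$ is the
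noncrossing partition lattice $\nc_W(\gamma)$. Athanasiadis, Brady and Watt
\cite{ABW} proved that it is EL-shellable, by showing that the natural edge
labeling is an EL-labeling for a particular compatible ordering of $T$. The
lattice $\nc_W(\gamma)$ is also a lower interval of an infinite lattice,
namely the dual braid monoid of $W$ ordered by left divisibility
\cite{Be1, BW1}.

We strengthen the theorem of \cite{ABW} in two ways. The first determines
exactly when the natural edge labeling is an EL-labeling, with no assumption
on the group. The second passes from the interval $[1,\gamma]$ to the whole
monoid.

\begin{theorem}
Let $w \in G$ be such that $T(w)$ is finite and fix a total ordering of
$T(w)$. The natural edge labeling of $[1,w]$ is an EL-labeling if and only
if the ordering is compatible with $w$ and the Hurwitz action on $\Red(w)$
is transitive.
\label{thm:main}
\end{theorem}

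\begin{theorem}
Every closed interval in the dual braid monoid of a finite Coxeter group is
CL-shellable.
\label{thm:monoid}
\end{theorem}

Both EL- and CL-shellability (see Section \ref{pre}) imply that the order
complex is shellable. By translation, Theorem \ref{thm:monoid} applies to
all intervals of the Artin group of $W$ in its dual Garside order. These
intervals have unbounded rank for each $W$. That they are Cohen-Macaulay
follows readily from \cite{ABW} and the lattice property, and is closely
related to the Koszul property of the monoid algebra proved by
Josuat-Verg\`es and Nadeau \cite{JN}. To our knowledge no shelling of them
was known.

EL-shellability of noncrossing partition posets has been extended to
well-generated complex reflection groups by M\"uhle \cite{Mu2}, to affine
Coxeter groups by Paolini and Salvetti \cite{PS} and to Coxeter groups of
rank three by Delucchi, Paolini and Salvetti \cite{DPS}. Defant and Williams
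\cite{DW} obtain EL-labelings from factorizations of the full twist.
Williams conjectured that every compatible ordering gives an EL-labeling of
$\nc_W(\gamma)$ when $W$ is a finite Coxeter group. Thomas reduced this to a
finite check, and Cainelli, Paolini and Zaccaria
\cite[Theorem 1.3]{CPZ} recently proved it for all quasi-Coxeter elements,
type by type and with a computer in the exceptional types. Theirs is the
closest earlier result to Theorem \ref{thm:main}. The same statement for
well-generated complex reflection groups was conjectured by M\"uhle
\cite[Conjecture 4.4]{Mu2}; an approach through recursive atom orderings
appears in his earlier preprint \cite{Mu1}. M\"uhle and Ripoll
\cite[Section 5]{MR} conjectured it for arbitrary groups, under the
hypothesis that all intervals of $[1,w]$ are chain-connected.

Section \ref{pre} collects the necessary background. In Section
\ref{orderings} we show that, for a compatible ordering, every Hurwitz orbit
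contains exactly one rising factorization (Theorem \ref{thm:orbit}). From
this we deduce Theorem \ref{thm:main} and the last two conjectures
(Corollaries \ref{cor:MR} and \ref{cor:complex}). In Section \ref{monoid} we
prove that a compatible ordering for any lower interval of $\nc_W(\gamma)$
can be continued to one for the whole lattice (Theorem \ref{thm:extend}).
Together with Theorem \ref{thm:main} this yields Theorem \ref{thm:monoid}.
It also shows that any maximal chain of $\nc_W(\gamma)$ can be prescribed as
the rising one (Corollary \ref{cor:chain}).

\section{Preliminaries}
\label{pre}

\noindent
{\bf Lexicographic shellability.}
Let $P$ be a finite graded poset with minimum $\hat{0}$ and maximum
$\hat{1}$, whose covering relations are labeled by elements of a totally
ordered set. A sequence of labels, or an unrefinable chain carrying it, is
\emph{rising} if it is weakly increasing. The labeling is an
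\emph{EL-labeling} \cite{Bj1} if every closed interval has exactly one
rising maximal chain and the label sequence of this chain lexicographically
precedes those of the other maximal chains of the interval. For the natural
edge labeling in a finite reflection group the labels along a chain are
distinct, so this agrees with the convention of \cite{ABW}.

\begin{definition} (\cite{BjW})
A total ordering of the atoms of $P$ is a \emph{recursive atom ordering} if
$P$ has rank at most one, or if the following hold for every atom $a$.
\begin{enumerate}
\item[(R1)] The interval $[a,\hat{1}]$ has a recursive atom ordering in
which the elements covering an atom of $P$ earlier than $a$ come first.
\item[(R2)] If $y$ lies above $a$ and above an earlier atom, then some
$z \le y$ covers both $a$ and an atom earlier than $a$.
\end{enumerate}
\end{definition}

By \cite[Theorem 3.2]{BjW}, $P$ is \emph{CL-shellable} if and only if it has
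a recursive atom ordering. An EL-shellable poset is CL-shellable, the order
complex of a CL-shellable poset is shellable, and a shellable complex is
Cohen-Macaulay over every field \cite{Bj1, BjW}.

\medskip
\noindent
{\bf Factorization posets and the Hurwitz action.}
Let $G$ and $T$ be as in the introduction and let $l(w)$ be the common
length of the elements of $\Red(w)$. Thus $u \preceq w$ if and only if
$l(u) + l(u^{-1}w) = l(w)$. The poset $[1,w]$ is graded by $l$ and the
natural edge labeling identifies its maximal chains with the elements of
$\Red(w)$. We write $x_i$ for the $i$th entry of a factorization $x$.

A \emph{Hurwitz move} replaces two consecutive entries $(s,t)$ of a
factorization by $(t, t^{-1}st)$. These moves and their inverses generate
the \emph{Hurwitz action} on $\Red(w)$. The next lemma is standard; compare
\cite[Section 3]{ABW} and \cite{MR}.

\begin{lemma}
Let $w \in G$.
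\begin{enumerate}
\item[(i)] A subsequence of an element of $\Red(w)$ belongs to $\Red(u)$ for
some $u \preceq w$.
\item[(ii)] If $u \preceq v \preceq w$ then $u^{-1}v \preceq w$, and left
multiplication by $u$ is a label preserving isomorphism from $[1,u^{-1}v]$
to $[u,v]$.
\item[(iii)] Let $T(w)$ be finite and totally ordered. Every element of
$\Red(w)$ can be made rising by a sequence of Hurwitz moves, each of which
decreases it lexicographically. In particular the lexicographically least
element of a Hurwitz orbit is rising.
\end{enumerate}
\label{lem:basic}
\end{lemma}
\begin{proof}
A Hurwitz move shifts an entry to the left without changing it, so any
subsequence can be brought to the front. This gives (i) and the first claim
of (ii). The second claim is immediate from the definition of $\preceq$. If
$x_i > x_{i+1}$ then the move at these two positions decreases $x$. Since
$\Red(w)$ is finite by (i), part (iii) follows.
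\end{proof}

Two distinct elements of $\Red(w)$ are \emph{adjacent} if they agree outside
two consecutive positions, that is, if the corresponding maximal chains
differ in one element. This makes $\Red(w)$ a graph. Following \cite{MR} we
call $[1,w]$ \emph{chain-connected} if this graph is connected.

\medskip
\noindent
{\bf Coxeter groups and the dual braid monoid.}
Let $W$ be a finite Coxeter group of rank $\ell$, acting on an
$\ell$-dimensional Euclidean space with root system $\Phi$. Let $T$ be its
set of reflections and $\gamma$ a Coxeter element. We write $t_\alpha$ for
the reflection with root $\alpha$ and $F(w)$ for the fixed space of $w$. The
four parts of the next lemma are found in \cite[Section 2]{BW1},
\cite[Lemma 1.4.3 and Corollary 1.6.2]{Be1}, \cite[Proposition 1.6.1]{Be1}
and \cite{BW2}, respectively.

\begin{lemma}
Let $v \preceq \gamma$.
\begin{enumerate}
\item[(i)] We have $l(v) = \ell - \dim F(v)$, and $t_\alpha \preceq v$ if
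and only if $\alpha$ is orthogonal to $F(v)$.
\item[(ii)] The set $T(v)$ is the set of reflections of a parabolic subgroup
$W_v$, of which $v$ is a Coxeter element. Hence $[1,v] = \nc_{W_v}(v)$.
\item[(iii)] The Hurwitz action on $\Red(v)$ is transitive.
\item[(iv)] The poset $\nc_W(\gamma)$ is a lattice. \qed
\end{enumerate}
\label{lem:cox}
\end{lemma}

The \emph{dual braid monoid} $M$ has a generator $\mathbf{t}$ for each
$t \in T$ and a relation $\mathbf{s}\mathbf{t} = \mathbf{s}'\mathbf{t}'$
whenever $st = s't'$ is an element of length two in $\nc_W(\gamma)$. For
$x,y \in M$ we write $x \preceq y$ if $y = xz$ for some $z \in M$. The
relations are homogeneous, so the closed intervals of $M$ are finite and
graded by word length. The following is part of the statement that $M$ is a
Garside monoid with $\nc_W(\gamma)$ as its set of simple elements.

\begin{lemma} {\rm (\cite[Sections 2.1--2.3]{Be1})}
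The monoid $M$ is cancellative and $(M,\preceq)$ is a lattice. For
$v \in \nc_W(\gamma)$ all factorizations in $\Red(v)$ represent the same
element $\mathbf{v}$ of $M$, and $v \mapsto \mathbf{v}$ is an isomorphism
from $\nc_W(\gamma)$ onto the interval $[1,\boldsymbol{\gamma}]$ of $M$.
\qed
\label{lem:garside}
\end{lemma}

We use this isomorphism to regard $\nc_W(\gamma)$ as a lower interval, and
hence a sublattice, of $M$.

\section{Compatible Orderings, Hurwitz Orbits and EL-Labelings}
\label{orderings}

In this section $G$ and $T$ are arbitrary and, unless stated otherwise,
$w \in G$ is an element for which $T(w)$ is finite. By Lemma
\ref{lem:basic} (ii) the notion of compatibility from the introduction can
be restated as follows.

\begin{definition} (\cite{Mu2, MR})
A total ordering of $T(w)$ is \emph{compatible} with $w$ if $\Red(y)$ has
exactly one rising element for every $y \preceq w$ of length two.
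\end{definition}

Such an ordering restricts to an ordering of $T(v)$ compatible with $v$ for
each $v \preceq w$. For Coxeter elements the condition is strictly weaker
than that of \cite[Definition 3.1]{ABW}, which requires a reflection
ordering.

\begin{example}
Let $w = (1,2,3,4)$ in the symmetric group $S_4$, generated by its
transpositions. An ordering is compatible with $w$ exactly when, for all
$i<j<k$, the transpositions $(i,j)$, $(i,k)$, $(j,k)$ appear in this order
up to a cyclic shift. One such ordering is
\[ (1,3) < (2,3) < (1,2) < (1,4) < (2,4) < (3,4). \]
It is not a reflection ordering for any positive system. Indeed, the
corresponding linear arrangement of $\{1,2,3,4\}$ would have $1$ between $2$
and $3$, and both $2$ and $3$ between $1$ and $4$. \qed
\end{example}

\begin{example}
Neither transitivity nor finiteness can be omitted from Theorem
\ref{thm:main}. For $w = -1$ in type $D_4$, the set $\Red(w)$ consists of
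the orderings of three sets of four commuting reflections. Every ordering of
$T$ is compatible with $w$ and gives three rising chains; see also
\cite[Remark 3.3]{Ka}.

In the infinite dihedral group the reflections can be indexed so that the
shortest factorizations of a Coxeter element are $(t_i,t_{i+1})$ for
$i \in \ZZ$. They form one Hurwitz orbit. Order the reflections by giving
$t_i$ the value $-i$ if $i \le 0$ and the value $3/2 - i$ if $i \ge 1$. Then
$(t_0,t_1)$ is the only rising factorization, but it is not
lexicographically least. \qed
\end{example}

The next result needs no connectivity hypothesis and is the main step
towards Theorem \ref{thm:main}.

\begin{theorem}
If $T(w)$ is ordered compatibly with $w$, then each Hurwitz orbit in
$\Red(w)$ contains exactly one rising factorization, namely its
lexicographically least element.
\label{thm:orbit}
\end{theorem}

The proof removes peaks from paths in the graph $\Red(w)$, in the spirit of
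Newman's diamond lemma \cite{Ne}. We prepare it with three lemmas. The first
two are known from \cite{MR} and are proved here for completeness.

\begin{lemma}
Let $T(w)$ be ordered compatibly with $w$.
\begin{enumerate}
\item[(i)] Let $y \preceq w$ and $(s,t) \in \Red(y)$. If $s$ is not the
least element of $T(y)$ then $t < s$.
\item[(ii)] The Hurwitz orbits in $\Red(w)$ are the connected components of
this graph.
\end{enumerate}
\label{lem:two}
\end{lemma}
\begin{proof}
Let $y \preceq w$ have length two. The lexicographically least element of
$\Red(y)$ begins with the least element of $T(y)$. It is rising by Lemma
\ref{lem:basic} (iii), so no other element is rising. This proves (i). Each
Hurwitz orbit in $\Red(y)$ has a rising element, so there is only one orbit.
By Lemma \ref{lem:basic} (i), adjacent elements of $\Red(w)$ therefore lie
in the same orbit. Conversely, a Hurwitz move either fixes a factorization
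or takes it to an adjacent one.
\end{proof}

\begin{lemma}
If $y \preceq w$ has length two, then a cyclic shift of a total ordering of
$T(y)$ does not change the number of rising elements of $\Red(y)$.
Consequently a cyclic shift of an ordering compatible with $w$ is compatible
with $w$.
\label{lem:shift}
\end{lemma}
\begin{proof}
It suffices to move the least element $m$ of $T(y)$ to the end. This affects
only the factorizations $(m,m^{-1}y)$ and $(ym^{-1},m)$. If $y = m^2$ they
coincide and remain rising. Otherwise the first ceases to be rising and the
second becomes rising.
\end{proof}

The third lemma shows how a path can avoid a given first entry $b$: one
pushes $b$ to the end of the factorization and works with the entries in
front of it.

\begin{lemma}
Let $T(w)$ be ordered compatibly with $w$, where $l(w) = n \ge 2$. Let
$b \in T(w)$ and $v = b^{-1}w$, and let $\oO'$ be a Hurwitz orbit in
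$\Red(v)$ with a unique rising element $r$. Suppose that $q \in \Red(w)$
satisfies $q_1 < b$ and is adjacent to $(b,x)$ for some $x \in \oO'$. Then
\begin{enumerate}
\item[(i)] $r_1 < b$ and
\item[(ii)] $q$ is joined to $(r, v^{-1}bv)$ by a path in $\Red(w)$, all of
whose vertices have first entry less than $b$.
\end{enumerate}
\label{lem:detour}
\end{lemma}
\begin{proof}
The factorizations $q$ and $(b,x)$ differ in their first entries. Hence they
agree from the third position on and $q_1q_2 = bx_1$. Since $q_1 < b$, Lemma
\ref{lem:two} (i) gives $x_1 < b$. By Lemma \ref{lem:basic} (iii) there is a
path
\begin{equation}
x = x^{(0)}, \ x^{(1)}, \ \dots, \ x^{(k)} = r
\label{eq:path}
\end{equation}
in $\oO'$ along which the first entry never increases. In particular
$r_1 \le x_1 < b$, which is (i).

The factorization $q$ is equal or adjacent to
$(x_1, \, x_1^{-1}bx_1, \, x_2,\dots,x_{n-1})$. Hurwitz moves which leave
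the first entry alone carry the latter to
\[ (x_1, x_2,\dots,x_{n-1}, \, v^{-1}bv) = (x, v^{-1}bv). \]
We now keep the last entry fixed and follow (\ref{eq:path}) in the first
$n-1$ positions. This leads to $(r,v^{-1}bv)$, and all first entries met
after $q$ are at most $x_1$.
\end{proof}

\medskip
\noindent
\emph{Proof of Theorem \ref{thm:orbit}.}
We use induction on $n = l(w)$, the case $n \le 1$ being trivial. Let
$n \ge 2$. By the induction hypothesis, Lemma \ref{lem:detour} applies to
every $b \in T(w)$ and every orbit in $\Red(b^{-1}w)$. Fix an orbit $\oO$ in
$\Red(w)$. Let $\oO_{\le b}$ and $\oO_{<b}$ be the subgraphs induced on the
elements of $\oO$ with first entry at most $b$ and less than $b$,
respectively. Note that $(b,x)$ and $(b,x')$ are adjacent only if $x$ and
$x'$ are. In that case $x$ and $x'$ lie in the same Hurwitz orbit, by Lemma
\ref{lem:two} (ii).

We claim that each $\oO_{\le b}$ is connected or empty. For the largest $b$
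this is Lemma \ref{lem:two} (ii). By descending induction on $b$ it suffices
to assume that $\oO_{\le b}$ is connected and to join any two vertices of
$\oO_{<b}$ within $\oO_{<b}$. Choose a path between them in $\oO_{\le b}$
and consider a maximal run of consecutive vertices with first entry $b$.
These vertices have the form $(b,x)$, with all $x$ in a single orbit $\oO'$.
The vertices just before and just after the run both satisfy the hypothesis
on $q$ in Lemma \ref{lem:detour}. By part (ii) of that lemma they are joined
within $\oO_{<b}$ to one and the same vertex. Replacing every run by the
resulting detour proves the claim.

Now let $(b,r) \in \oO$ be rising and let $\oO'$ be the orbit of $r$. By
induction $r$ is the unique rising element and the lexicographically least
element of $\oO'$. Put
\[ C = \{ (b,x) : x \in \oO' \} \subseteq \oO_{\le b}. \]
Since $r_1 \ge b$, Lemma \ref{lem:detour} (i) shows that no vertex of $C$
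has a neighbor in $\oO_{<b}$. Its neighbors with first entry $b$ lie in $C$.
As $\oO_{\le b}$ is connected, we conclude that $C = \oO_{\le b}$. Hence
$(b,r)$ is the lexicographically least element of $\oO$. That element is
rising by Lemma \ref{lem:basic} (iii), and the proof is complete.
\qed

\medskip
\noindent
\emph{Proof of Theorem \ref{thm:main}.}
If the natural edge labeling is an EL-labeling then the ordering is clearly
compatible with $w$. Moreover $\Red(w)$ has only one rising element and
hence, by Lemma \ref{lem:basic} (iii), only one orbit.

Conversely, assume compatibility and transitivity. We first show that the
action on $\Red(b^{-1}w)$ is transitive for each $b \in T(w)$. By Lemma
\ref{lem:shift} there is a compatible ordering with least element $b$. For
this ordering every orbit in $\Red(b^{-1}w)$ has a rising element $r$, and
$(b,r)$ is then a rising element of $\Red(w)$. Theorem \ref{thm:orbit}
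allows only one such element, so there is only one orbit.

If $v \preceq w$ then $w = (wv^{-1})v$ with $l(wv^{-1}) = l(w) - l(v)$,
because $l$ is invariant under conjugation. Iterating the previous step
therefore shows that the action on $\Red(v)$ is transitive. Return to the
given ordering. By Theorem \ref{thm:orbit} the lexicographically least
element of $\Red(v)$ is its only rising element. Lemma \ref{lem:basic} (ii)
transfers this conclusion to every interval of $[1,w]$.
\qed

\medskip
The next corollary contains the conjecture of M\"uhle and Ripoll. It
requires chain-connectedness only of $[1,w]$ itself, and not of its
subintervals.

\begin{corollary}
If $T(w)$ is ordered compatibly with $w$ then the following are equivalent.
\begin{enumerate}
\item[(a)] The natural edge labeling of $[1,w]$ is an EL-labeling.
\item[(b)] The order complex of $[1,w]$ is shellable.
\item[(c)] The order complex of $[1,w]$ is Cohen-Macaulay over some field.
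\item[(d)] The poset $[1,w]$ is chain-connected.
\item[(e)] The Hurwitz action on $\Red(w)$ is transitive.
\end{enumerate}
\label{cor:MR}
\end{corollary}
\begin{proof}
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (d)
hold for all finite bounded graded posets \cite[Section 11]{Bj2}. Lemma
\ref{lem:two} (ii) gives (d) $\Rightarrow$ (e) and Theorem \ref{thm:main}
gives (e) $\Rightarrow$ (a).
\end{proof}

\begin{corollary}
Let $w$ be a Coxeter element of an irreducible well-generated complex
reflection group, or a quasi-Coxeter element of a finite Coxeter group, and
let $T$ be the set of reflections. A total ordering of $T(w)$ makes the
natural edge labeling of $[1,w]$ an EL-labeling if and only if it is
compatible with $w$.
\label{cor:complex}
\end{corollary}
\begin{proof}
The Hurwitz action on $\Red(w)$ is transitive, by
\cite[Proposition 7.6]{Be2} in the first case and by
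\cite[Theorem 1.1]{BGRW} in the second.
\end{proof}

The first case is M\"uhle's conjecture and the second recovers the criterion
of \cite{CPZ}. For Coxeter elements of finite Coxeter groups only Lemma
\ref{lem:cox} (iii) is needed, so we obtain a case-free proof of Williams'
conjecture.

\section{Proof of Theorem \ref{thm:monoid}}
\label{monoid}

Let $W$ be a finite Coxeter group with set of reflections $T$, Coxeter
element $\gamma$ and dual braid monoid $M$. As one moves up in
$\nc_W(\gamma)$ the set of available labels shrinks, and one ordering of $T$
serves throughout. In a larger interval of $M$ new labels become available,
and they have to be placed after the old ones. The following theorem shows
that this can be done compatibly.

\begin{theorem}
Let $u \preceq v \preceq \gamma$. Every ordering of $T(u)$ compatible with
$u$ is an initial segment of an ordering of $T(v)$ compatible with $v$.
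\label{thm:extend}
\end{theorem}

The proof starts from the ordering used in \cite{ABW}, which we recall.
Suppose that $W$ is irreducible, with positive system $\Phi^+$ and
$N = |T|$. Number the simple roots $\sigma_1,\dots,\sigma_\ell$ so that they
form two consecutive blocks, each consisting of pairwise orthogonal roots.
Read the indices modulo $\ell$ and put $s_j = t_{\sigma_j}$ and
$\rho_j = s_1 \cdots s_{j-1}(\sigma_j)$. Steinberg \cite{Ste} showed that
$\Phi^+ = \{\rho_1,\dots,\rho_N\}$. By \cite[Theorems 4.1 and 4.2]{ABW},
which rest on \cite{BW2}, the ordering
\begin{equation}
t_{\rho_1} < t_{\rho_2} < \cdots < t_{\rho_N}
\label{eq:stein}
\end{equation}
is compatible with $s_1 \cdots s_\ell$ and is a reflection ordering. The
latter means that the positive roots in any plane occur in angular order.

\begin{lemma}
Let $u$ be a coatom of $\nc_W(\gamma)$. There is an ordering $<_0$ of $T$,
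compatible with $\gamma$, with the following property. If $y \preceq \gamma$
has length two and $y \not\preceq u$, then $T(y) \cap T(u)$ has at most one
element, and such an element is first or last in $T(y)$.
\label{lem:coatom}
\end{lemma}
\begin{proof}
Any two distinct atoms below $y$ have join $y$. Hence
$|T(y) \cap T(u)| \le 1$ if $y \not\preceq u$. Write $u = t\gamma$ with
$t \in T$.

Assume first that $W$ is irreducible. Coxeter elements are conjugate, so we
may take $\gamma = s_1 \cdots s_\ell$ as above. Let $t = t_{\rho_i}$ and
$g = s_1 \cdots s_{i-1}$. Then $t = gs_ig^{-1}$ and
$\gamma = g s_i s_{i+1} \cdots s_{i+\ell-1} g^{-1}$, so that
\[ u = g \, s_{i+1} \cdots s_{i+\ell-1} \, g^{-1}. \]
Let $f(\alpha)$ be the coefficient of $g\sigma_i$ when a vector $\alpha$ is
written in the basis $g\sigma_1,\dots,g\sigma_\ell$. The element $u$ fixes
the line orthogonal to the kernel of $f$ and has length $\ell-1$. By Lemma
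\ref{lem:cox} (i),
\[ T(u) = \{ t_\alpha : \alpha \in \Phi, \ f(\alpha) = 0 \}. \]
Furthermore $f$ is nonnegative on $g\Phi^+$. Since $s_j\Phi^+$ is obtained
from $\Phi^+$ by changing the sign of $\sigma_j$, induction on $i$ shows
that $g\Phi^+$ consists of the roots
\begin{equation}
\rho_i,\dots,\rho_N, \ -\rho_1,\dots,-\rho_{i-1}.
\label{eq:list}
\end{equation}
Let $<_0$ be the ordering of $T$ given by this list. It is a cyclic shift of
(\ref{eq:stein}) and so, by Lemma \ref{lem:shift}, it is compatible with
$\gamma$.

Let $y$ be as in the statement. The roots of the reflections in $T(y)$ are
those in the plane $F(y)^\perp$. Let $\delta_1,\dots,\delta_m$ be the
positive ones, in the order (\ref{eq:stein}). The sequence
$\delta_1,\dots,\delta_m,-\delta_1,\dots,-\delta_m$ goes once around the
origin, and the terms of (\ref{eq:list}) in this plane are $m$ consecutive
terms of it. Each of these, other than the first and the last, is therefore
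a positive linear combination of the first and the last. If $f$ vanished on
such an intermediate root then, being nonnegative on (\ref{eq:list}), it
would vanish on the first and the last as well. This contradicts
$|T(y) \cap T(u)| \le 1$.

In general write $W = W_1 \times \cdots \times W_k$ with irreducible
factors, $\gamma = \gamma_1 \cdots \gamma_k$ and $t \in W_1$. Concatenate
the ordering just constructed for $t\gamma_1 \preceq \gamma_1$ with
orderings compatible with $\gamma_2,\dots,\gamma_k$. An element
$y \preceq \gamma$ of length two lies below $\gamma_1$, or below some
$\gamma_j \preceq u$ with $j \ge 2$, or is the product of two reflections
from distinct factors. The first two cases are covered by the construction.
In the third $T(y)$ consists of these two commuting reflections and all
requirements hold trivially.
\end{proof}

\medskip
\noindent
\emph{Proof of Theorem \ref{thm:extend}.}
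By following a maximal chain from $u$ to $v$ we may assume that $v$ covers
$u$. By Lemma \ref{lem:cox} (ii) we may replace $W$ with $W_v$ and assume
that $v = \gamma$. List $T(u)$ in the given order, followed by $T - T(u)$ in
the order $<_0$ of Lemma \ref{lem:coatom}.

Let $y \preceq \gamma$ have length two. If $y \preceq u$ then $\Red(y)$ has
exactly one rising element by hypothesis. Otherwise, by Lemma
\ref{lem:coatom}, the new ordering of $T(y)$ either agrees with $<_0$ or is
obtained from it by moving the last element to the front. By Lemma
\ref{lem:shift} there is again exactly one rising element.
\qed

\medskip
For $x \in M$ let $h(x)$ be the meet of $x$ and $\gamma$ in $M$. Thus
$h(x) \in \nc_W(\gamma)$, and the atoms of the interval $[1,x]$ of $M$ are
the elements of $T(h(x))$.

\begin{theorem}
For every $x \in M$, each ordering of $T(h(x))$ compatible with $h(x)$ is a
recursive atom ordering of $[1,x]$.
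\label{thm:rao}
\end{theorem}
\begin{proof}
We use induction on the length of $x$, which we may assume to be at least
two. Let $<$ be the given ordering and fix an atom $t$ of $[1,x]$.

We first verify (R1). Write $x = tx'$ and $h(x) = tv$ in $M$. Then
$v \in \nc_W(\gamma)$ and $v \preceq h(x)$, by Lemmas \ref{lem:basic} (ii)
and \ref{lem:garside}. Cancellation gives $v \preceq x'$ and hence
$v \preceq h(x')$. Left multiplication by $t$ is an isomorphism from
$[1,x']$ to $[t,x]$, so the atoms of $[t,x]$ are the elements $ts$ with
$s \in T(h(x'))$. We claim that $ts$ covers an atom earlier than $t$ if and
only if $s$ belongs to
\[ D = \{ s \in T(v) : s < t \}. \]
If $s \in D$ then $ts \preceq h(x)$, and $ts$ covers the earlier atom $s$ by
Lemma \ref{lem:basic} (i). Conversely, let $ts$ cover an atom $a < t$. Then
$ts$ is the join of $a$ and $t$ in $M$, so $ts \preceq h(x) = tv$ and
$s \in T(v)$. As $t$ is not the least element of $T(ts)$, Lemma
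\ref{lem:two} (i) gives $s < t$. This proves the claim.

The restriction of $<$ to $T(v)$ is compatible with $v$ and has $D$ as an
initial segment. By Theorem \ref{thm:extend} it is itself an initial segment
of an ordering of $T(h(x'))$ compatible with $h(x')$. By induction the
latter is a recursive atom ordering of $[1,x']$, and (R1) follows.

To verify (R2), let $y \in [1,x]$ lie above $t$ and above an atom $a < t$.
The join $u$ of $a$ and $t$ lies below both $y$ and $h(x)$ and has length at
least two. By Theorem \ref{thm:main} and Lemma \ref{lem:cox} (iii), the only
rising element of $\Red(u)$ begins with the least element of $T(u)$, which
is not $t$. Let $r$ be a rising element of $\Red(t^{-1}u)$. Since $(t,r)$ is
not rising we have $r_1 < t$. The element $z = tr_1$ satisfies
$z \preceq u \preceq y$ and covers both $t$ and the earlier atom $r_1$.
\end{proof}

\medskip
\noindent
\emph{Proof of Theorem \ref{thm:monoid}.}
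By cancellation every closed interval of $M$ is isomorphic to one of the
form $[1,x]$. An ordering compatible with $h(x)$ exists by Theorem
\ref{thm:extend}, applied with $u = 1$. Now use Theorem \ref{thm:rao}.
\qed

\medskip
Theorem \ref{thm:extend} also gives new information about $\nc_W(\gamma)$
itself. For the orderings considered in \cite{ABW} the rising chain is
always labeled by a system of simple reflections. In fact any chain can play
this role.

\begin{corollary}
For every maximal chain of $\nc_W(\gamma)$ there is a total ordering of $T$
for which the natural edge labeling is an EL-labeling and the given chain is
rising.
\label{cor:chain}
\end{corollary}
\begin{proof}
Let $1 = u_0 \prec u_1 \prec \cdots \prec u_\ell = \gamma$ be the chain.
Repeated use of Theorem \ref{thm:extend} gives a compatible ordering in
which every $T(u_i)$ is an initial segment. It yields an EL-labeling by
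Theorem \ref{thm:main}. The label $u_{i-1}^{-1}u_i$ lies in $T(u_i)$. It
does not lie in $T(u_{i-1})$, since multiplying $u_{i-1}$ by a reflection
below it decreases the length. Hence the chain is rising.
\end{proof}

We have not been able to decide whether all intervals of $M$ are
EL-shellable, since the atom orderings of Theorem \ref{thm:rao} depend on
the chain by which an element is reached. We also do not know whether
Theorem \ref{thm:extend} holds for all well-generated complex reflection
groups.

\end{document}
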